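# Constructible sheaves on topological stratified spaces and automatic continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Francis and Tanaka identified constructible sheaves on a conically smooth stratified space with presheaves on its ∞-category of embedded basics, and with continuous sheaves. We prove this without smoothness, for all of Siebenmann's CS sets. We then prove a stronger statement, which is false in the smooth setting: on the ordinary category of CS sets without zero-dimensional singular strata, every constructible sheaf has an essentially unique continuous structure. The restriction on strata is sharp. The main step is an extension of the Mather–Thurston–McDuff theorem from manifolds to all CS sets.

## 1. Introduction

### 1.1 Previous results

Let $\mathcal Snglr$ be the ∞-category of conically smooth stratified spaces and spaces of open embeddings. Let $\mathcal Bsc$ be the full subcategory of local models. The main theorem of Ayala–Francis–Tanaka [AFT, Theorems 1.2.3 and 1.2.5] has an absolute and a relative form:
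$$\mathrm{Shv}(\mathcal Snglr)\simeq \mathrm{PSh}(\mathcal Bsc),\qquad \mathrm{Shv}^{\rm cbl}(X)\simeq \mathrm{PSh}(\mathcal Bsc_{/X})\simeq \mathrm{Shv}(\mathcal Snglr_{/X}).$$
It has two limitations. The proof uses derivatives and tubular neighbourhoods, which topological stratified spaces need not have. Also, the absolute form has no constructible term, so there continuity is part of the given data.

To my knowledge, the best related results are the following.

* Constructible sheaves are described by exit paths without any smoothness [HA, A.9.3], [PT], [HPT]. These theorems do not concern spaces of embeddings.
* The comparison with spaces of embeddings is known for unstratified topological manifolds [AF, Proposition 2.19]. Its later stratified refinements assume conical smoothness [KSW, Theorem 5.10].
* For a topological manifold $M$, the map $B\mathrm{Homeo}_c(M)^\delta\to B\mathrm{Homeo}_c(M)$ is acyclic, and $B\mathrm{Emb}(\mathbb R^n,\mathbb R^n)^\delta\simeq B\mathrm{Top}(n)$. This is due to Mather, Thurston, Segal and McDuff [Ma], [Th], [Se], [Mc]. McDuff also treats manifolds with boundary.

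### 1.2 Definitions

A *filtered space* is a second countable, locally compact Hausdorff space $X$ with closed subsets $\emptyset=X^{-1}\subset X^0\subset X^1\subset\cdots$ whose union is $X$. Put $X_k=X^k\setminus X^{k-1}$. The *strata* are the components of the $X_k$. An *embedding* $f:X\to Y$ always means an open embedding with $f(X_k)\subset Y_k$ for all $k$. Homeomorphisms are also required to preserve the filtration.

Let $Z$ be a compact filtered space with finitely many nonempty $Z_k$. Let $CZ$ be its open cone, with $C\emptyset=*$. Filter $U=\mathbb R^i\times CZ$ by
$$U_i=\mathbb R^i\times *,\qquad U_{i+1+k}=\mathbb R^i\times(0,\infty)\times Z_k .$$
A *CS set* [Si] is a filtered space in which every point is the image of the origin $0=(0,*)$ under an embedding of such a $U$. A *basic* is a CS set of the form $U=\mathbb R^i\times CZ$, and we write $i(U)=i$. An embedding $U\to V$ of basics is *central* if $i(U)=i(V)$. Let $W$ be the class of central embeddings.

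Every $C^0$ stratified space of [AFT], filtered by the dimension of its strata, is a CS set. So are locally finite countable polyhedra and finite-dimensional Alexandrov spaces (see [AT]). We assume no global bound on dimension.

Give $\mathrm{Emb}(X,Y)$ the compact-open topology. This defines essentially small ∞-categories $\mathcal B\subset\mathcal{CS}$ of basics and of CS sets. A superscript $\delta$ denotes the underlying ordinary category, monoid or group.

Presheaves take values in spaces. A sheaf on $X$ is *constructible* if its pullback to each $X_k$ is locally constant. A presheaf on $\mathcal{CS}$ or $\mathcal{CS}^\delta$ is a (constructible) *sheaf* if its restriction to every $\mathrm{Open}(X)$ is one. A presheaf on $\mathcal{CS}_{/X}$ is a sheaf if its restriction to $\mathrm{Open}(X)\simeq\mathcal{CS}^\delta_{/X}$ is one. As in [AFT], sheaves on $\mathcal{CS}$ are called *continuous*.

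### 1.3 New results

**Theorem A.** Restriction is an equivalence $\mathrm{Shv}(\mathcal{CS})\simeq\mathrm{PSh}(\mathcal B)$. For every CS set $X$, the restriction functors
$$\mathrm{Shv}^{\rm cbl}(X)\longleftarrow \mathrm{Shv}(\mathcal{CS}_{/X})\longrightarrow \mathrm{PSh}(\mathcal B_{/X})$$
are equivalences, and $\mathcal B^\delta_{/X}[W^{-1}]\simeq\mathcal B_{/X}\simeq\mathrm{Exit}(X)^{\rm op}$.

For conically smooth $X$, the last statement shows that $\mathcal B_{/X}$ is equivalent to the enter-path category of [AFT].

Now fix a *sieve* $\mathcal A\subset\mathcal B$, that is, a full subcategory containing every basic that embeds in one of its objects. Let $\mathcal{CS}_{\mathcal A}$ consist of the CS sets all of whose charts lie in $\mathcal A$. A *vertex* of $X$ is a point of $X_0$ that is not isolated in $X$. For a basic $U$, put
$$\mathcal H(U)=\mathrm{hofib}\big(B\mathrm{Emb}(U,U)^\delta\to B\mathrm{Emb}(U,U)\big).$$

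**Theorem B (automatic continuity).**

1. The spaces $\mathcal H(U)$ form a presheaf on $\mathcal B$, and $\mathrm{Shv}^{\rm cbl}(\mathcal{CS}_{\mathcal A}^\delta)\simeq\mathrm{PSh}(\mathcal A)_{/\mathcal H}$. Restriction from $\mathrm{Shv}(\mathcal{CS}_{\mathcal A})\simeq\mathrm{PSh}(\mathcal A)$ corresponds to $F\mapsto F\times\mathcal H$.
2. The space $\mathcal H(U)$ is always acyclic. It is contractible if and only if $U$ has no vertex.
3. The restriction functors give equivalences
$$\mathrm{Shv}^{\rm cbl}(\mathcal{CS}_{\mathcal A}^\delta)\simeq\mathrm{Shv}(\mathcal{CS}_{\mathcal A})\simeq\mathrm{PSh}(\mathcal A)$$
if and only if no object of $\mathcal A$ has a vertex.

Part 3 supplies the missing third term of the absolute theorem. In the absence of vertices, it recovers the homotopy types of embedding spaces from an ordinary category.

The smooth analogue fails already for manifolds, because Haefliger's space $B\Gamma_n$ is not equivalent to $BO(n)$; see [Se] and [Ar, Appendix A]. To see the effect of a vertex, assign to a topological 1-manifold with boundary its set of germs of boundary collars. This sheaf is constructible but not isotopy invariant.

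Let $\mathrm{Homeo}_c(X)$ be the simplicial group of families of homeomorphisms with a common compact support. A map is *acyclic* if its homotopy fibres are acyclic. Equivalently, it is a homology isomorphism for all local coefficient systems on the target.

**Theorem C (stratified Mather–Thurston theorem).** For every CS set $X$, the map $B\mathrm{Homeo}_c(X)^\delta\to B\mathrm{Homeo}_c(X)$ is acyclic.

A compact polyhedron has an intrinsic CS filtration, which all its homeomorphisms preserve [Kin]. So Theorem C applies to the full homeomorphism group of every compact polyhedron.

## 2. Preliminaries

CS sets are metrizable and locally connected. Their open subsets are CS sets, and each $X_k$ is a $k$-manifold.

A basic $U=\mathbb R^i\times CZ$ has translations by $\mathbb R^i$, scalings $\lambda(v,[s,z])=(\lambda v,[\lambda s,z])$, and a proper function $|(v,[s,z])|=\|v\|+s$. Write $D_r=\{|u|\le r\}$. The compact space $L=\{|u|=1\}$ is filtered by $L_k=L\cap U_{k+1}$, and $U\setminus 0\cong(0,\infty)\times L$. A *radial* map reparametrizes the first coordinate of this product. The radial embeddings
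$$\rho_\lambda(u)=u/(1+\lambda|u|),\qquad\lambda\ge0,$$
form an isotopy with $\rho_0=\mathrm{id}$ and $\rho_\lambda(U)=\{|u|<1/\lambda\}$.

**Lemma 2.1.** Let $f\in\mathrm{Emb}(X,Y)$, let $O\subset X$ be open, and let $K\subset f(O)$ be compact. Then $K\subset g(O)$ for all $g$ near $f$. Hence $(g,x)\mapsto(g,g(x))$ is an open map, and inverses of embeddings vary continuously.

*Proof.* For $x\in O$, choose a compact neighbourhood $N\subset O$ of $x$. Choose a connected open set $Q\ni f(x)$ whose closure misses $f(\partial N)$. For $g$ near $f$, the set $g(N)\cap Q=g(\operatorname{int}N)\cap Q$ is nonempty, closed and open in $Q$. So $Q\subset g(O)$. Now cover $K$ by finitely many such $Q$. ∎

Our one deep geometric input is Siebenmann's deformation theorem, in its form respecting the skeleta [Si, §§2–4].

> Let $X$ be a CS set and $J\subset O\subset X$, with $J$ compact and $O$ open. Let $j:O\to X$ be the inclusion. There are a compact $K\subset O$ and a continuous map $h\mapsto h_1\in\mathrm{Emb}(O,X)$, defined on a neighbourhood of $j$ in $\mathrm{Emb}(O,X)$, such that $h_1=j$ on $J$, $h_1=h$ off $K$, and $j_1=j$.

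By Lemma 2.1, $h_1(O)=h(O)$ for $h$ near $j$. Extending $hh_1^{-1}$ by the identity gives the form we use.

**(S)** For $h$ near $j$ there is a compactly supported homeomorphism $e(h)$ of $X$, depending continuously on $h$, with $e(h)=h$ on $J$ and $e(j)=\mathrm{id}$.

## 3. Sheaves and localization

Colimits of spaces are homotopy colimits. Let $\mathcal U(X)\simeq\mathcal B^\delta_{/X}$ be the poset of open subsets of $X$ homeomorphic to basics. A subscript $i$ on a category over $\mathcal B$ denotes the full subcategory lying over the basics $V$ with $i(V)=i$.

**Lemma 3.1.** Central embeddings are equivalences in $\mathcal B$. Thus $\mathcal B_i$ is an ∞-groupoid.

*Proof.* Let $f:U\to V$ be central. After a translation, $f(0)=0$. For large $\lambda$, the central embedding $g=f^{-1}\rho_\lambda:V\to U$ is defined, and $fg\simeq\mathrm{id}$. The same argument gives $g$ a right inverse up to isotopy. So $g$ and $f$ are invertible. ∎

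The next argument is modelled on Lurie's treatment of discs in manifolds [HA, §5.4].

**Lemma 3.2.** Let $U$ be a basic with $i(U)=i$. Let $\mathcal P$ be a covering sieve of $X$, or $\mathcal U(X)$, or $\mathcal U_i(X)$. Then $\operatorname{colim}_{O\in\mathcal P}\mathrm{Emb}(U,O)\simeq\mathrm{Emb}(U,X)$.

*Proof.* Put $\chi(O)=\{f\in\mathrm{Emb}(U,X):f(0)\in O\}$, an open set. Precomposition with $\rho_\lambda$ deforms any compact family in $\chi(O)$ into $\mathrm{Emb}(U,O)$, and it preserves that subspace. So $\mathrm{Emb}(U,O)\to\chi(O)$ is a weak equivalence.

For each $f$ we have $f(0)\in X_i$. Hence the poset $\{O\in\mathcal P:f\in\chi(O)\}$ is codirected, and so weakly contractible. By Lurie's Seifert–van Kampen theorem [HA, A.3.1], a space is the colimit of any diagram of open subsets with this property. ∎

A basic is a finite union of manifolds. By the countable sum theorem, its open subsets have bounded covering dimension. It follows that $\mathrm{Shv}(X)$ is hypercomplete for every CS set $X$ [HTT, 7.2.3.6, 7.2.1.12, 6.5.2.22], so stalks detect equivalences.

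For $O\subset X$ open, the map of sheaves $\operatorname{colim}_{V\in\mathcal U(O)}V\to O$ is an equivalence on stalks, again by codirectedness. Therefore every sheaf satisfies
$$F(O)\simeq\lim_{V\in\mathcal U(O)^{\rm op}}F(V).\tag{1}$$

The following criterion is essentially known from the exodromy literature.

**Lemma 3.3.** A sheaf $F$ on $X$ is constructible if and only if it inverts the central inclusions in $\mathcal U(X)$.

*Proof.* Let $F$ be constructible and $U\in\mathcal U(X)$. On $U\setminus0=(0,\infty)\times L$, the sheaf $F$ is constant along each ray. We use two facts from [HA, §A.2, especially A.2.5]. A hypercomplete sheaf on $\mathbb R\times L$ that is constant along the lines is pulled back from $L$, and this pullback functor is fully faithful.

They give $F((0,\infty)\times L)\simeq F((0,r)\times L)$ for all $r>0$. The sheaf condition then gives $F(U)\simeq F(\{|u|<r\})$, so $F(U)\simeq F_0$. By translation, $F(U)\simeq F_x$ for every $x\in U_{i(U)}$. Hence $F$ inverts central inclusions.

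Conversely, suppose $F$ inverts them, and let $U\in\mathcal U_i(X)$. Then $F(U)\simeq F_x$ for all $x\in U_i$. So the map from the constant sheaf with value $F(U)$ to $F|_{U_i}$ is an equivalence. ∎

Let $c:\mathcal B^\delta\to\mathcal B$ be the canonical functor, and let $c_!$ be left Kan extension of presheaves. Let $F\in\mathrm{PSh}(\mathcal B^\delta)$ have associated right fibration $\mathcal E\to\mathcal B^\delta$, $e\mapsto V_e$. For $i=i(U)$ we have
$$c_!F(U)=\operatorname*{colim}_{e\in\mathcal E}\mathrm{Emb}(U,V_e)\simeq\operatorname*{colim}_{e\in\mathcal E_i}\mathrm{Emb}(U,V_e)\simeq\mathrm{hofib}_U\big(|\mathcal E_i|\to\mathcal B_i\big).\tag{2}$$
For the middle equivalence, note that $(\mathcal E_i)_{/e}\simeq\mathcal U_i(V_e)$. So by Lemma 3.2 the diagram is left Kan extended from $\mathcal E_i$. The last equivalence holds because $\mathcal B_i$ is an ∞-groupoid.

**Proposition 3.4.** Let $T$ be a presheaf of sets on $\mathcal B^\delta$, and put $\mathcal D=\mathcal B^\delta_{/T}$. Then the canonical functor $\bar c:\mathcal D\to\mathcal B_{/c_!T}$ induces an equivalence $\mathcal D[W^{-1}]\simeq\mathcal B_{/c_!T}$.

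*Proof.* The functor $\bar c$ inverts $W$ by Lemma 3.1. It is essentially surjective by (2), so $\bar c^*$ is conservative.

Take a presheaf on $\mathcal D$ that inverts $W$. View it as a map $F\to T$ of presheaves on $\mathcal B^\delta$, with right fibration $\mathcal E\to\mathcal D$. Consider
$$\begin{array}{ccccc}F(U)&\to&c_!F(U)&\to&|\mathcal E_i|\\ \downarrow&&\downarrow&&\downarrow\\ T(U)&\to&c_!T(U)&\to&|\mathcal D_i|.\end{array}$$
The right square is cartesian by (2). The outer rectangle is cartesian by Quillen's Theorem B, because every morphism of $\mathcal D_i$ lies in $W$. So the left square is cartesian. This says that the unit $F\to\bar c^*\bar c_!F$ is an equivalence.

Since $\bar c^*$ is conservative, the adjunction restricts to an equivalence $\mathrm{PSh}(\mathcal D[W^{-1}])\simeq\mathrm{PSh}(\mathcal B_{/c_!T})$. Evaluating on representables shows that $\mathcal D[W^{-1}]\to\mathcal B_{/c_!T}$ is fully faithful. ∎

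**Proof of Theorem A.** Write $\tau Y=\mathrm{Emb}(-,Y)\in\mathrm{PSh}(\mathcal B)$. Right Kan extension along $\mathcal B\subset\mathcal{CS}$ is fully faithful. It sends $F$ to $Y\mapsto\mathrm{Map}(\tau Y,F)$, which is a sheaf by Lemma 3.2. Conversely, for any sheaf the unit map is an equivalence on basics, and hence an equivalence by (1). So $\mathrm{Shv}(\mathcal{CS})\simeq\mathrm{PSh}(\mathcal B)$.

The same argument applies to $\mathcal A\subset\mathcal{CS}_{\mathcal A}$. Using maps over $\tau X$, it also gives $\mathrm{Shv}(\mathcal{CS}_{/X})\simeq\mathrm{PSh}(\mathcal B_{/X})$.

For $T=\mathrm{Emb}(-,X)^\delta$, Lemma 3.2 gives $c_!T\simeq\tau X$. So Proposition 3.4 gives $\mathcal U(X)[W^{-1}]\simeq\mathcal B_{/X}$. By Lemmas 3.1 and 3.3 there are restriction functors
$$\mathrm{Shv}(\mathcal{CS}_{/X})\to\mathrm{Shv}^{\rm cbl}(X)\to\mathrm{PSh}(\mathcal U(X)[W^{-1}]).$$
We have shown that the composite is an equivalence. The second functor is fully faithful by (1). So both are equivalences.

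Finally, $X\to\mathbb N$ is a conical stratification with locally contractible strata. The exodromy theorem ([HA, A.9.3], or [PT] for unbounded dimension) gives $\mathrm{Shv}^{\rm cbl}(X)\simeq\mathrm{PSh}(\mathrm{Exit}(X)^{\rm op})$. In both $\mathrm{Exit}(X)^{\rm op}$ and $\mathcal B_{/X}$ every endomorphism is invertible, so retracts of representables are representable. Both categories are therefore equivalent to the category of completely compact objects of $\mathrm{Shv}^{\rm cbl}(X)$ [HTT, 5.1.6.8]. ∎

## 4. Acyclicity of the local groups

All groups in Proposition 4.1 and its proof are discrete. Let $L$ be a compact filtered space and $Y=\mathbb R\times L$. Let $\Lambda_L$ be the group of homeomorphisms of $Y$ that are the identity on $(-\infty,a]\times L$ for some $a$.

**Proposition 4.1.** The group $\Lambda_L$ is acyclic.

For manifolds this goes back to Segal [Se, §3], whose strategy we follow. The posets of sequences and the monoid $\Sigma$ below also appear in [FMN]. We give a full proof because our $L$ is arbitrary.

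*Proof.* We may assume $L\neq\emptyset$. It suffices to treat homology with coefficients in an arbitrary field.

**Step 1: ladders.** In a strictly partially ordered set $Q$, a *ladder* is a subset $\{c_1<c_2<\cdots\}$ such that every element of $Q$ lies below some $c_n$. If a ladder exists, then the poset $\mathcal L(Q)$ of ladders under inclusion is weakly contractible. Indeed, given finitely many ladders, pick increasing elements from them in cyclic order. This yields a ladder $S'$ meeting each of them in an infinite set. The inclusions $S\supset S\cap S'\subset S'$ contract the given finite subposet inside $\mathcal L(Q)$.

Let $\Sigma$ be the monoid of strictly increasing self-maps of $\mathbb N_+=\{1,2,\dots\}$. It acts on $\Sigma^{p+1}$ by precomposition. The action category is $\mathcal L(\mathbb N_+^{p+1})$, where the order is strict inequality in every coordinate. The simplicial set $\Sigma^{\bullet+1}$ is contractible, so
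$$B\Sigma\simeq|(\Sigma^{\bullet+1})_{h\Sigma}|\simeq *.$$

**Step 2: cuts.** A *cut* $c$ is the germ along $0\times L$ of some $h\in\Lambda_L$. Put $Y_{<c}=h((-\infty,0)\times L)$ and $Y_{\le c}=h((-\infty,0]\times L)$. These sets depend only on $c$. Indeed, an element of $\Lambda_L$ fixing $0\times L$ preserves $(-\infty,0)\times L$, since each negative ray is connected and contains a fixed point.

Write $c<c'$ if $Y_{\le c}\subset Y_{<c'}$. The germs $c_n$ of the translations by $n\ge1$ form a ladder $S$ of cuts.

We claim that if $c<c'$ and $c<c''$, then some element of $\Lambda_L$ is the identity near $Y_{\le c}$ and sends $c'$ to $c''$. We may take $c$ to be the germ of the identity. Choose $h\in\Lambda_L$ with $hc'=c''$, and $a<0$ such that $h$ is the identity on $(-\infty,a]\times L$. Choose $\varepsilon>0$ with $(-\infty,2\varepsilon]\times L\subset Y_{<c'}\cap Y_{<c''}$. Let $r$ be a compactly supported homeomorphism of $\mathbb R$ that fixes $[2\varepsilon,\infty)$ pointwise and has $r(a)=\varepsilon$. Then $rhr^{-1}$ proves the claim.

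Applying the claim successively to the terms of two ladders and passing to the limit shows that $\Lambda_L$ acts transitively on ladders of cuts. By Step 1, $B\Lambda_L$ is the homotopy orbit space of the poset of ladders. Hence $B\Lambda_L\simeq BM$, where $M$ is the monoid $\{g\in\Lambda_L:gS\supset S\}$.

Define $M\to\Sigma^{\rm op}$, $g\mapsto\alpha$, by $g^{-1}c_n=c_{\alpha(n)}$. Each $\alpha$ is realized by a reparametrization $g_\alpha$ of $\mathbb R$. Its preimage is the coset $\Pi g_\alpha$, where $\Pi$ is the stabilizer of $S$. This functor is a Grothendieck opfibration with fibre $\Pi$, so there is a spectral sequence
$$H_p(\Sigma^{\rm op};H_q\Pi)\Rightarrow H_{p+q}\Lambda_L,\tag{3}$$
in which $\alpha$ acts through conjugation by $g_\alpha$. Identify each of $(-\infty,1),(1,2),(2,3),\dots$ with $\mathbb R$ by an increasing homeomorphism. This identifies $\Pi$ with $\mathrm{Homeo}_c(Y)^{\mathbb N_+}$.

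**Step 3: word maps.** Suppose we are given, for each $n$, a finite word in the coordinates of $\Pi^m$. Place its letters from left to right in disjoint open intervals of $\mathbb R$, using increasing embeddings $\mathbb R\to\mathbb R$. Take the resulting homeomorphism of $Y$ as the $n$-th coordinate. This defines a homomorphism $\Pi^m\to\Pi$, which we call a *word map*. Word maps compose by substitution.

The effect of a word map on homology depends only on the words. To see this, restrict to a finitely generated subgroup of $\Pi^m$. There each coordinate has a fixed compact support. On these supports, two placements of a word differ by a compactly supported homeomorphism of $\mathbb R$. So the two restrictions are conjugate in $\Pi$. Every homology class comes from a finitely generated subgroup.

Conjugation by $g_\alpha$ has $n$-th word $x_{\alpha(n-1)+1}\cdots x_{\alpha(n)}$, where $\alpha(0)=0$. Define three more word maps by
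$$(x\cdot y)_n=x_ny_n,\qquad(sx)_n=x_{n-1},\qquad(\theta x)_n=x_1x_2\cdots x_n,$$
where $x_0$ is the empty word. The first makes $H_*\Pi$ a connected cocommutative Hopf algebra, and thus a group object in graded cocommutative coalgebras. Comparing words gives the following identities in that category:
$$\theta x=(s\theta x)\cdot x,\qquad\theta(sw\cdot y)=s\theta(y\cdot w)\cdot y.$$
By the first identity, $y\mapsto(sy)^{-1}\cdot y$ is a left inverse of $\theta$. By the second, with $w=y^{-1}$, the map $y\mapsto s(y^{-1})\cdot y$ is a right inverse. So $\theta$ is a homology isomorphism.

Comparing words again, $\theta$ carries the action in (3) to the action given by $(\alpha^*y)_n=y_{\alpha(n)}$.

**Step 4: vanishing.** Let $q>0$, and let $F=H_q\Pi$ with the action $\alpha^*$. Define a homomorphism $d:\Sigma\to\Sigma$ by
$$d\alpha(2n-1)=2\alpha(n)-1,\qquad d\alpha(2n)=2\alpha(n).$$
The homomorphism $\iota(y)=(y_1,1,y_2,1,\dots)$ satisfies $\iota\alpha^*=(d\alpha)^*\iota$. So the pair $(d,\iota)$ induces an endomorphism of $H_*(\Sigma^{\rm op};F)$.

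Both $\eta_1(n)=2n-1$ and $\eta_2(n)=2n$ are natural transformations $\mathrm{id}\Rightarrow d$. Our endomorphism is therefore induced by the coefficient map $\eta_1^*\iota=\mathrm{id}$, and also by $\eta_2^*\iota=0$. Hence $H_*(\Sigma^{\rm op};F)=0$. Step 1 handles $q=0$, and (3) finishes the proof. ∎

**Proposition 4.2.** For a basic $U$, the simplicial group $\mathrm{Homeo}_c(U)$ is contractible and the discrete group $G=\mathrm{Homeo}_c(U)^\delta$ is acyclic.

*Proof.* The Alexander trick $h_\lambda(u)=\lambda h(u/\lambda)$, with $\lambda\to0$, gives the contraction. If $U=CZ$, the coordinate $-\log|u|$ identifies $G$ with $\Lambda_Z$, and Proposition 4.1 applies.

If $i=i(U)\ge1$, we use Mather's argument [Ma]. Let $G_r\cong G$ be the subgroup supported in $O=\{|u|<r\}$. Choose $p\in\mathbb R^i$ with $|p|=2r$. Choose $\phi\in G$ that is radial about $p$ and scales by $1/4$ on $\{|u-p|\le3r\}$. The sets $\phi^n(O)$ are disjoint and converge to $p$. So
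$$\psi_m(g)=\prod_{n\ge m}\phi^ng\phi^{-n}\qquad(m=0,1)$$
are conjugate homomorphisms $G_r\to G$. We have $\psi_0(g)=g\psi_1(g)$, and $G_r$ commutes with $\psi_1(G_r)$.

Suppose $\tilde H_q(G)=0$ for $q<k$, where $k\ge1$. The Künneth formula gives $\psi_{0*}=\mathrm{incl}_*+\psi_{1*}$ on $H_k(G_r)$. So $H_k(G_r)\to H_k(G)$ is zero. Since $G=\bigcup_rG_r$, we get $H_k(G)=0$. ∎

## 5. Proof of Theorem C

For compact $K\subset X$, let $G_K$ be the topological group of homeomorphisms supported in $K$. The homotopy fibre in Theorem C is the simplicial set
$$\overline B(X)=\mathrm{Homeo}_c(X)^\delta\backslash\mathrm{Homeo}_c(X)=\bigcup_K\,G_K^\delta\backslash\mathrm{Sing}\,G_K .$$
Every simplex has a unique representative $\sigma$ that is the identity at the first vertex. The *support* of the simplex is the closure of the set of $x$ for which $t\mapsto\sigma(t)(x)$ is not constant. For open $O\subset X$, the subcomplex $\overline B(O)$ consists of the simplices supported in $O$. Thus
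$$\overline B(O\cap O')=\overline B(O)\cap\overline B(O'),\qquad\overline B(O\sqcup O')=\overline B(O)\times\overline B(O').\tag{4}$$

We prove a topological form of Thurston's fragmentation principle (see [Th], [Na]).

**Lemma 5.1.** Let $K\subset X$ be compact, and let $A_0,\dots,A_k\subset X$ be disjoint closed sets. There are a compact $K_1\supset K$, an open neighbourhood $N$ of $1$ in $G_K$, and a continuous map
$$\mu:\{(g_0,\dots,g_k)\in G_K^{k+1}:g_0^{-1}g_j\in N\text{ for all }j\}\to G_{K_1}$$
with the following properties. It commutes with left multiplication by $G_K$, it satisfies $\mu(g,\dots,g)=g$, and $\mu(g_0,\dots,g_k)=g_j$ on $A_j$.

*Proof.* Choose open sets $P_j\supset A_j$ with disjoint closures, and put $O=(X\setminus K)\cup\bigcup_jP_j$. For $h_0,\dots,h_k\in G_K$ near $1$, the compact sets $h_j(\overline{P_j}\cap K)\subset K$ are disjoint. So the maps $h_j|_{P_j}$ and the identity of $X\setminus K$ glue to an embedding $h:O\to X$, depending continuously on the $h_j$.

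Choose compact sets with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$. Apply (S) to
$$J=(K_2\setminus\operatorname{int}K_1)\cup\bigcup_j(A_j\cap K_2)\subset O.$$
The homeomorphism $e(h)$ fixes $K_2\setminus\operatorname{int}K_1$ pointwise. If the $h_j$ are close enough to $1$, then $e(h)^{\pm1}(K_1)\subset K_2$, and so $e(h)$ preserves $K_1$.

Let $\mu_0(h_0,\dots,h_k)$ equal $e(h)$ on $K_1$ and the identity elsewhere. It agrees with $h_j$ on all of $A_j$, and $\mu_0(1,\dots,1)=1$. Set
$$\mu(g_0,\dots,g_k)=g_0\,\mu_0(1,g_0^{-1}g_1,\dots,g_0^{-1}g_k).\qquad∎$$

**Lemma 5.2.** Let $A_0,\dots,A_k\subset X$ be disjoint closed sets. Every class in $H_k\overline B(X)$ is represented by a cycle in which the support of each simplex misses some $\operatorname{int}A_j$.

*Proof.* Represent the class by a cycle $z$ in the coinvariants $C_*(G_K)_{G_K^\delta}$ of the singular chains of some $G_K$. Take $N$ and $\mu$ from Lemma 5.1. Call a simplex $\sigma$ *small* if $\sigma(t)^{-1}\sigma(t')\in N$ for all $t,t'$. Barycentric subdivision and its homotopy to the identity are natural, hence equivariant. So we may assume that $z$ consists of small simplices.

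Let $\Phi:C_*(G_K)\to C_*(G_K^{k+1})$ be the iterated Alexander–Whitney diagonal followed by the shuffle map. By the Eilenberg–Zilber theorem, there is a natural chain homotopy $\Psi$ from $\mathrm{diag}_*$ to $\Phi$. Naturality shows that $\Phi$ and $\Psi$ are equivariant, and that $\Phi\sigma$ and $\Psi\sigma$ lie in $(\operatorname{im}\sigma)^{k+1}$.

We may therefore apply $\mu$ when $\sigma$ is small, and then pass to coinvariants. This shows that $z=\mu_*\mathrm{diag}_*z$ is homologous to $\mu_*\Phi z$ in $\overline B(X)$.

For a $k$-simplex $\sigma$, each simplex of $\Phi\sigma$ lies in a product of $k+1$ faces of $\sigma$ whose dimensions sum to $k$. One of these faces, say the $j$-th, is a single point. The corresponding simplex of $\mu_*\Phi\sigma$ is then constant on $A_j$. ∎

**Proof of Theorem C.** Each $\overline B(X)$ has a single $0$-simplex. Let $k\ge1$, and assume that $\tilde H_q\overline B(Y)=0$ for all $q<k$ and all CS sets $Y$.

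First suppose that $X=O\cup O'$, where $O$ and $O'$ are open and $H_k\overline B(O)=H_k\overline B(O')=0$. Choose a continuous $f:X\to[0,1]$ with $f=1$ off $O$ and $f=0$ off $O'$. Choose disjoint nondegenerate closed intervals $I_0,\dots,I_k\subset(0,1)$, with midpoints $a_j$. Put $Y_j=\overline B(\{f\ne a_j\})$. Lemma 5.2, with $A_j=f^{-1}(I_j)$, shows that $H_k(\bigcup_jY_j)\to H_k\overline B(X)$ is onto.

By (4) and the inductive hypothesis, all intersections of the $Y_j$ have no reduced homology below degree $k$. The Mayer–Vietoris spectral sequence then shows that $\bigoplus_jH_k(Y_j)\to H_k(\bigcup_jY_j)$ is onto. By (4) and the Künneth formula,
$$H_k(Y_j)=H_k\overline B(\{f<a_j\})\oplus H_k\overline B(\{f>a_j\}).$$
These summands map to $H_k\overline B(X)$ through $H_k\overline B(O)$ and $H_k\overline B(O')$ respectively. Hence $H_k\overline B(X)=0$.

By Proposition 4.2, $H_k\overline B$ vanishes on basics. So it vanishes on finite unions of basic open sets. Every cycle has compact support, so it vanishes on every CS set. ∎

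## 6. Proof of Theorem B

We begin with the classical stretching argument of Kister [Kis] and Kwun [Kw].

**Lemma 6.1.** Let $f_t:U\to V$ be a family of central embeddings of basics, parametrized by a compact polyhedron, and let $r>0$. There is a family of homeomorphisms $g_t:U\to V$ with $g_t=f_t$ on $D_r$.

*Proof.* After translating, we may assume $f_t(0)=0$. Given $R$, we first find a family $f'_t$ that equals $f_t$ on $D_r$ and has $f_t'(U)\supset D_R$.

By Lemma 2.1 and compactness, there are $\varepsilon,\varepsilon'>0$ with $D_{2\varepsilon}\subset f_t(U)$ and $f_t(D_{\varepsilon'})\subset D_\varepsilon$ for all $t$. Let $b$ be a compactly supported radial homeomorphism of $U$ with $b(D_r)\subset D_{\varepsilon'}$. Extend $\beta_t=f_tbf_t^{-1}$ by the identity to $V$. This continuous family is supported in some $D_{R'}$ with $R'\ge R$.

Let $a$ be a radial homeomorphism of $V$ that fixes $D_\varepsilon$ pointwise and has $a(D_{2\varepsilon})\supset D_{R'}$. Then $f'_t=\beta_t^{-1}af_tb$ equals $f_t$ on $D_r$, and its image contains $\beta_t^{-1}(D_{R'})=D_{R'}$.

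By Lemma 2.1 again, there is $r'>r+1$ with $f'_t(D_{r'})\supset D_R$ for all $t$. Repeat the construction with $f'$, $r'$ and $R+1$, and so on. The resulting sequence is eventually constant on each compact subset of $U$. Its limit is the required family. ∎

Fix a basic $U$. Put $G=\mathrm{Homeo}(U)$ and $E=\mathrm{Emb}(U,U)$, with the compact-open topology.

**Lemma 6.2.** The inclusion $G\to E$ is a weak equivalence.

*Proof.* Both are group-like monoids, by Lemma 3.1, so we may use unbased homotopies. Given a sphere $f$ in $E$, choose a sphere $g$ in $G$ that agrees with it on $D_1$. Then $f\simeq f\rho_1=g\rho_1\simeq g$. This gives surjectivity on homotopy groups.

Suppose $g:\partial\Delta^n\to G$ extends to $f:\Delta^n\to E$. Choose $g':\Delta^n\to G$ that agrees with $f$ on $D_1$. On $\partial\Delta^n$, the family $h=g'^{-1}g$ fixes $D_1$ pointwise. It is contracted in $G$ by $\lambda h(u/\lambda)$ with $\lambda\to\infty$. So $g$ is null-homotopic in $G$. ∎

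**Lemma 6.3.** The map $BG^\delta\to BG$ is acyclic.

*Proof.* The one-point compactification $U^+$ is a CS set in which $\infty$ is a zero-dimensional stratum, because $U^+\setminus0\cong CL$. Simplices of $G$ extend to $U^+$ by Lemma 2.1. Conversely, a simplex of homeomorphisms of $U^+$ that contains the identity fixes $\infty$, since $(U^+)_0$ is finite. So $G^\delta\backslash\mathrm{Sing}\,G=\overline B(U^+)$, which is acyclic by Theorem C. ∎

The next lemma extends a theorem of Segal for $\mathbb R^n$ [Se].

**Lemma 6.4.** The map $BG^\delta\to BE^\delta$ is acyclic.

*Proof.* Put $D=D_1$. Let $M_G\subset G^\delta$ and $M_E\subset E^\delta$ be the submonoids of maps sending $D$ into $D$. The sets $f(D)$, for $f\in E$, form a directed and hence contractible poset. The monoid $E^\delta$ acts on it, and $G^\delta$ acts transitively by Lemma 6.1. The Grothendieck constructions of these two actions are thus equivalent to $M_E$ and $M_G$. Hence $BM_E\simeq BE^\delta$ and $BM_G\simeq BG^\delta$.

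Let $q:M_E\to\overline M$ be the quotient that identifies embeddings agreeing near $D$. Its restriction $M_G\to\overline M$ is onto by Lemma 6.1. The preimages of elements are the cosets $g\Lambda$, where $\Lambda$ is the group of homeomorphisms equal to the identity near $D$. So this restriction is a Grothendieck fibration with fibre $\Lambda$. Since $U\setminus D\cong\mathbb R\times L$, we have $\Lambda\cong\Lambda_L$. By Proposition 4.1, $BM_G\to B\overline M$ is acyclic.

Elements of $M_E$ are open maps, so they preserve $\operatorname{int}D=\rho_1(U)$. Thus $f\mapsto\rho_1^{-1}f\rho_1$ defines a homomorphism $w:\overline M\to E^\delta$. The embedding $\rho_1$ is a natural transformation from $wq$ to the inclusion $M_E\to E^\delta$. So $Bq$ has a left homotopy inverse.

It follows that every local system $A$ on $BM_E$ extends to $B\overline M$ in such a way that the second map in
$$H_*(BM_G;A)\to H_*(BM_E;A)\to H_*(B\overline M;A)$$
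is injective. The composite is bijective. So the first map is bijective. ∎

**Proof of Theorem B(1).** Restriction $\mathrm{Shv}^{\rm cbl}(\mathcal{CS}^\delta_{\mathcal A})\to\mathrm{PSh}(\mathcal A^\delta[W^{-1}])$ is defined by Lemma 3.3 and is fully faithful by (1). Let $F$ be a presheaf on $\mathcal A^\delta$ that inverts $W$. On each $\mathrm{Open}(X)$, its right Kan extension is the right Kan extension of $F|_{\mathcal U(X)}$. This is a constructible sheaf by Theorem A and (1). So restriction is an equivalence.

By Lemma 6.1, the component of $U$ in $\mathcal B^\delta_{i(U)}$ is equivalent to the monoid $E^\delta$. Formula (2) therefore identifies $\mathcal H(U)$ with the value at $U$ of the presheaf $c_!(*)$.

Let $T\subset *$ be the subpresheaf defined by $\mathcal A$. By (2), $c_!T$ equals $\mathcal H$ on $\mathcal A$ and is empty elsewhere. Proposition 3.4 gives $\mathcal A^\delta[W^{-1}]\simeq\mathcal A_{/\mathcal H}$ over $\mathcal A$. Taking presheaves proves (1).

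**Proof of Theorem B(2).** By Lemmas 6.2 and 6.3, the composite $BG^\delta\to BE^\delta\to BE$ is acyclic. By Lemma 6.4, so is its first map. Hence the second map is a homology isomorphism for all local coefficients, and $\mathcal H(U)$ is acyclic.

If $U$ is a point, then $\mathcal H(U)$ is a point. Suppose $i=i(U)\ge1$. Consider
$$G^\delta\xrightarrow{\ \kappa\ }\pi_1BE^\delta\longrightarrow\pi_1BE=\pi_0G.$$
The map $\kappa$ is onto, because acyclic maps are onto on $\pi_1$.

If $g\in G$ is the identity near some point of $\mathbb R^i$, then $gf=f$ for some $f\in E$ with small image, and so $\kappa(g)=1$. By (S) with $O=U$ and $J=D_1$, every $g$ near $1$ factors as $e(g)\cdot(e(g)^{-1}g)$. The second factor is the identity near $0$. The first has compact support, so it is the identity near a distant point of $\mathbb R^i$. This is where $i\ge1$ is used.

Thus $\ker\kappa$ is an open subgroup, and so it contains the path component of the identity. It follows that $\pi_1BE^\delta\to\pi_1BE$ is injective. Then $\pi_1\mathcal H(U)$ is a quotient of $\pi_2BE$ and is therefore abelian. An acyclic space with abelian fundamental group is weakly contractible.

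Finally, suppose $U=CZ$ with $Z\ne\emptyset$. Taking germs at the vertex is a homomorphism from $E^\delta$ to a group, so it factors through $\pi_1BE^\delta$. Scaling by $2$ has a nontrivial germ but is isotopic to the identity. So $\pi_1BE^\delta\to\pi_1BE$ is not injective, and $\mathcal H(U)$ is not contractible.

**Proof of Theorem B(3).** If $\mathcal H|_{\mathcal A}$ is terminal, then $F\mapsto F\times\mathcal H$ is an equivalence $\mathrm{PSh}(\mathcal A)\to\mathrm{PSh}(\mathcal A)_{/\mathcal H}$. Conversely, if this functor is an equivalence, then its left adjoint, the forgetful functor, preserves terminal objects. So $\mathcal H|_{\mathcal A}$ is terminal. Now apply (1) and (2). ∎
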